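\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\fy}{\mathfrak{y}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ortho}{O}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
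\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Elastic curves, conics and spherical curvature lines]{Elastic curves, conics and Lie applicable surfaces with spherical curvature lines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cho, Pember and Szewieczek proved that a regular umbilic-free Lie applicable surface with exactly one family of spherical curvature lines is generated by a constrained elastic curve. We show that the area constraint can be dropped: the generating curve is elastic in a suitable space form, with exactly two explicit exceptions. The proof identifies the generating curves as involutes of conics and needs no regularity. We can therefore treat closed surfaces, which are never regular. Apart from channel surfaces, the real analytic oriented ones are tori, and their generating curves are precisely the closed non-circular elastic curves of $S^2$, $\R^2$ and $H^2$ and the closed epicycloids and hypocycloids. We also characterise the curves that generate embedded tori and show that these tori are unknotted.
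\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
A curve in a $2$-dimensional space form is \emph{elastic} if it is critical for the bending energy at fixed length, and \emph{constrained elastic} if it is critical when the enclosed area is fixed as well. Closed curves of the first kind were classified by Langer and Singer~\cite{LS}. The second kind arises in the theory of constrained Willmore tori~\cite{BPP,H}.

Both kinds are tied to surfaces with spherical curvature lines. Such surfaces were studied by Enneper and Darboux, and were placed in Lie sphere geometry by Blaschke~\cite{B}. They include the simplest Wente tori~\cite{A,We}, as well as the isothermic tori from which Bobenko, Hoffmann and Sageman-Furnas built compact Bonnet pairs~\cite{BHS1}. These examples are \emph{Lie applicable}, that is, deformable in Lie sphere geometry~\cite{MN,P}. So are channel surfaces~\cite{PS} and surfaces with two families of spherical curvature lines~\cite{F}.

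The remaining case, that of exactly one spherical family, is the subject of the main theorem of Cho, Pember and Szewieczek~\cite[Theorems 6.3 and 6.4]{CPS}. Such a surface is swept out by a Legendre curve moving along a curve of sphere complexes. Assume that it is umbilic-free and \emph{regular}, meaning that both curvature sphere congruences immerse. They prove that it is then Lie applicable exactly when the complexes span a $4$-dimensional space and the Legendre curve is constrained elastic relative to that space. Regularity fails at every critical point of a principal curvature, so the theorem applies to no closed immersed surface as a whole. The closing problem is raised in~\cite[Section 7]{CPS}.

Later work has concentrated on isothermic surfaces. In~\cite{BHS2} the isothermic tori with planar curvature lines are classified, and these lines are shown to be constrained elastic in the hyperbolic plane. A discrete theory is developed in~\cite{HS}. On the side of curves, the closest precursor of our results is due to Heller~\cite{H}. She showed that the constrained elastic curves of Riemannian space forms that are given by elliptic functions are \emph{isospectral} to elastic curves. She also observed that there are further closed ones, obtained by dressing multiply covered circles.

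\subsection{Objectives}
Our aim is to determine exactly which curves generate Lie applicable surfaces with one family of spherical curvature lines, both locally and on closed surfaces. Leaving channel surfaces aside, we will:
\begin{itemize}
\item show that the surface is Lie applicable if and only if its generating curve is an involute of a conic in a projective plane determined by the complexes. Regularity is not assumed, a nowhere dense set of umbilics is allowed, and the gauge orbit turns out to be unique up to scale;
\item replace ``constrained elastic'' by ``elastic'' in the theorem of~\cite{CPS}, with exactly two exceptions. These are the envelopes $E_+$ and $E_-$ of the families of lines
\begin{equation}\label{eq:E}
X_1\cos s+X_2\sin s=s^2\qquad\text{and}\qquad X_1+X_2\sinh s=s^2 ;
\end{equation}
\item show that the closed oriented real analytic surfaces of this kind are tori, and that their generating curves are exactly the closed non-circular elastic curves of the Riemannian space forms and the closed epicycloids and hypocycloids;
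\item show that such a curve generates an embedded torus if and only if it is Lie equivalent to a simple closed curve, and that the embedded tori are unknotted.
\end{itemize}

\subsection{Structure of the paper}
Section~\ref{sec:lie} fixes notation. Section~\ref{sec:curves} concerns curves. Starting from the linear conserved quantities of~\cite{CPS} and the metric at infinity defined there, we obtain the conic in Proposition~\ref{prop:conic}. Legendre's classical reduction of a quartic to even form then leads to Theorem~\ref{thm:elastic}, and closed curves are classified in Proposition~\ref{prop:closed}.

In Section~\ref{sec:local} we prove the local result, Theorem~\ref{thm:local}. Section~\ref{sec:closed} leads to the result on closed surfaces, Theorem~\ref{thm:global}. Two standard ideas are used there: polynomial Killing fields (see~\cite{BFPP}) and the endpoint map of control theory.

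\section{Lie sphere geometry}\label{sec:lie}

We use the conventions of~\cite{CPS}; see~\cite{C} for background. For $n=1,2$ let $\ZZ$ be the manifold of null $2$-planes in $\R^{n+2,2}$. Bivectors act by $(a\wedge b)c=(a,c)b-(b,c)a$. A \emph{Legendre map} is an immersion $f$ of an $n$-manifold into $\ZZ$ such that derivatives of sections of $f$ lie in $f^\perp$. For $n=1$ we speak of a \emph{Legendre curve}. Two Legendre maps are \emph{Lie equivalent} if they differ by an element of $\Ortho(n+2,2)$ and a reparametrisation. Maps are smooth unless stated otherwise.

\subsection{Symmetry breaking}
A space form is given by a point sphere complex $\fp$, with $\chi=-(\fp,\fp)=\pm1$, and a non-zero vector $\fq\perp\fp$. It has curvature $\kappa=-(\fq,\fq)$, and is Riemannian for $\chi=1$ and Lorentzian for $\chi=-1$. The point sphere map $\ff$ and the tangent plane congruence $\ft$ of a Legendre map are its sections with
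\begin{equation}\label{eq:ft}
(\ff,\fp)=(\ft,\fq)=0,\qquad(\ff,\fq)=(\ft,\fp)=-1 .
\end{equation}
For a curve parametrised by arclength we have $\ft'=-k\ff'$, where $k$ is the curvature. The curve is constrained elastic if
\begin{equation}\label{eq:el}
k''+\tfrac{\chi}{2}k^3+(\mu+\kappa)k+\lambda=0
\end{equation}
for some constants $\mu,\lambda$, and elastic if this holds with $\lambda=0$.

We call a Legendre curve \emph{(constrained) elastic} if, off a discrete set of parameters, it projects to such a curve in some space form. The discrete set allows for the poles that solutions of~\eqref{eq:el} can have when $\chi=-1$.

\subsection{Lie applicable Legendre maps}
Let $n=2$. A \emph{gauge potential} of $f$ is a form $\eta\in\Omega^1(f\wedge f^\perp)$ with $d\eta=[\eta\wedge\eta]=0$ for which
\[
\QQ^\eta(X,Y)=\tr\big(f\to f:\ \sigma\mapsto\eta(X)d_Y\sigma\big)
\]
does not vanish identically. We say that $f$ is \emph{Lie applicable} if it has a gauge potential on the universal cover of its domain. The forms $\eta-d\tau$ with $\tau\in\Gamma(\wedge^2f)$ make up the \emph{gauge orbit} of $\eta$. They all have the same $\QQ^\eta$, and $\exp(t\tau)=1+t\tau$ takes parallel sections of $d+t\eta$ to parallel sections of $d+t(\eta-d\tau)$.

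\subsection{Spherical evolution}
By Joachimsthal's theorem, a curvature line is spherical exactly when $f$ is orthogonal along it to a non-zero constant vector. Fix a unit spacelike $l_0\in\R^{4,2}$ and identify $l_0^\perp$ with $\R^{3,2}$. Given open intervals $I,J$, a Legendre curve $C$ in $\R^{3,2}$ defined on $I$, and a map $\nu:J\to\R^{3,2}$, define
\begin{equation}\label{eq:evo}
F^{-1}F'=l_0\wedge\nu,\quad F(v_0)=\mathrm{id},\qquad l=Fl_0,\qquad f(u,v)=F(v)C(u).
\end{equation}
For $\sigma\in\Gamma C$ we have $(F\sigma)_u=F\sigma'$ and $(F\sigma)_v=-(\nu,\sigma)l$. Hence $f$ is a Legendre map if and only if $\nu(v)\notin C(u)^\perp$ for all $u,v$. In that case the parameter lines are curvature lines, and the $u$-lines are spherical because $f\perp l$. We say that $C$ \emph{generates} $f$.

By~\cite[Theorem 4.8]{CPS}, every surface with a family of curvature lines on spheres transversal to it is locally of the form~\eqref{eq:evo}. Our $F$ is the inverse of the spherical evolution map used there.

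\section{Curves in Lie sphere geometry}\label{sec:curves}

A Legendre curve $C$ on an open interval $I$ has a basis of sections $c,b$ with
\[
c'=\beta b,\qquad (b',b')=1 ,
\]
where $c$ represents the osculating circle. Then $C^\perp=\langle c,b,b'\rangle$, $(b'',c)=0$ and $(b'',b)=-1$. The zeros of $\beta$ are the \emph{vertices} of $C$, and $C$ is \emph{circular} if $\beta\equiv0$. A vector orthogonal to $c,b,b',b''$ is a multiple of $c$, which gives the following fact (cf.~\cite[Lemma 3.1]{CPS}).

\begin{lemma}\label{lem:circ}
If a constant vector $w\neq0$ is orthogonal to $C$ on an interval, then $\langle w\rangle=\langle c\rangle$ and $\beta=0$ on that interval.
\end{lemma}

Throughout this section $C$ is not circular, although a priori it may contain circular arcs.

\subsection{Linear conserved quantities and conics}

\begin{definition}
Let $W\le\R^{3,2}$ be $3$-dimensional. We call $C$ an \emph{involute of a conic in $\PP(W)$} if $N:=C^\perp\cap W$ has rank $1$ everywhere and takes values in a non-degenerate conic of $\PP(W)$.
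\end{definition}

By Lemma~\ref{lem:circ}, $N$ is not constant, so $C$ and $W$ determine the conic.

\begin{example}\label{ex:inv}
Let $\fp,\fq$ define a Euclidean plane and let $W=\langle\fp,\fq\rangle^\perp$. Then $\PP(W)$ is the space of unoriented lines, completed by the line at infinity, and $N$ is the normal line of the curve. The definition asks that all normals be tangent to a fixed conic.
\end{example}

Let $W\le\R^{3,2}$ be any subspace. We consider pairs $\xi\in\Gamma(C\wedge C^\perp)$, $\phi\in\Gamma\Hom(W,C)$ with
\begin{equation}\label{eq:lcq}
\phi(w)'+\xi w=0\qquad\text{for all }w\in W .
\end{equation}
This says that each $w+t\phi(w)$ is a linear conserved quantity of $d+t\xi\,du$. Put
\[
\alpha=\tr(C\to C:\ \sigma\mapsto\xi\sigma'),\qquad h(w)=(\phi(w),w).
\]
The quadratic form $h$ is half of the metric $(\,,)_\infty$ of~\cite{CPS}, and we also write $h$ for its polar form. A gauge transformation $(\xi,\phi)\mapsto(\xi-\tau',\phi+\tau)$, with $\tau\in\Gamma(\wedge^2C)$, preserves \eqref{eq:lcq}, $\alpha$ and $h$.

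Since $(g\,c\wedge b)'=g'\,c\wedge b+g\,c\wedge b'$, there is a unique gauge in which
\[
\xi=-\alpha\, b\wedge b'+\rho\,c\wedge b
\]
for some function $\rho$. Introduce the $W^*$-valued functions
\[
x=(c,\cdot)|_W,\qquad y=(b,\cdot)|_W .
\]
Comparing the coefficients of $b'$, $c$ and $b$, we find that~\eqref{eq:lcq} holds in this gauge if and only if $\phi=\alpha y\,b+z\,c$ for some $z:I\to W^*$ with
\begin{equation}\label{eq:sys}
x'=\beta y,\qquad z'=\rho y,\qquad 2\alpha y'+\alpha'y=-\beta z-\rho x .
\end{equation}
Here the first equation is automatic. It follows that
\begin{equation}\label{eq:h}
h=\alpha y^2+xz ,
\end{equation}
and by~\eqref{eq:sys} this form is constant.

\begin{proposition}\label{prop:conic}
\leavevmode
\begin{enumerate}
\item Suppose that $\dim W\ge3$ and that $(\xi,\phi)$ satisfies~\eqref{eq:lcq}, with $\alpha$ and $h$ not both identically zero. Then $\dim W=3$, $\alpha$ vanishes nowhere, $h$ is non-degenerate, and $C$ is an involute of the conic $h=0$.
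\item Suppose that $C$ is an involute of a conic $h=0$ in $\PP(W)$. Then $\ker x$ is the tangent of the conic at $N$. Moreover, $h$ arises from a solution $(\xi,\phi)$ of~\eqref{eq:lcq}, which is unique up to gauge.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) On an interval where $\alpha\ne0$, the scalar solutions of~\eqref{eq:sys} form a $3$-dimensional space, on which $\alpha y^2+xz$ is non-degenerate. Evaluation maps $W$ linearly into this space. By Lemma~\ref{lem:circ} the kernel has dimension at most $1$, and is trivial unless $\beta=0$ on the interval. The image thus has dimension at least $2$, so $h\neq0$. Our hypothesis therefore gives $h\neq0$ in any case.

Take an interval on which $\beta$ has no zeros, and suppose that $\alpha\equiv0$ there. Then $x$ is a non-zero linear factor of the constant form $h=xz$, so $\ker x$ is constant. It is also annihilated by $y=x'/\beta$, contrary to Lemma~\ref{lem:circ}. Hence $\alpha\beta\neq0$ on some interval, and there the evaluation map is injective. So $\dim W=3$ and $h$ is non-degenerate.

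Now~\eqref{eq:h} holds at every point of $I$. It forces $\alpha\ne0$ and $x,y,z$ to be a basis of $W^*$ everywhere. Thus $N=\ker x\cap\ker y$ is a line, and $h$ vanishes on it.

(2) Let $n$ span $N$. We have $x(n)=0$ and $x(n')=-\beta y(n)=0$, while $h(n,n)=h(n,n')=0$. So $\ker x$ is the tangent at $N$ on the closure of $\{n\wedge n'\neq0\}$. On a complementary interval $N$ is constant, and by Lemma~\ref{lem:circ} so is $x$. Such an interval is not all of $I$, so the tangency extends to it from an endpoint.

Consequently $h|_{\ker x}$ is a multiple of $y^2$, and~\eqref{eq:h} holds for unique smooth $\alpha$ and $z$. Differentiating it gives
\[
xz'+y\,(\beta z+\alpha'y+2\alpha y')=0 .
\]
As $x$ and $y$ are independent, this is equivalent to~\eqref{eq:sys} for a unique function $\rho$.
\end{proof}

In particular, the involutes of conics in $\PP(W)$ are the non-circular curves that are constrained elastic with respect to $W$ in the sense of~\cite[Definition 3.16]{CPS}.

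\subsection{The quartic of an involute}
We shall use~\eqref{eq:ft} for arbitrary independent vectors $\fp,\fq$. It defines $\ff,\ft\in\Gamma C$ wherever $C^\perp\cap\langle\fp,\fq\rangle=0$. Suppose also that $\ff$ immerses. From now on, primes on $\ff,\ft,k$ refer to its arclength $s$. Then $\fp,\fq,\ff,\ft,\ff'$ is a frame with constant Gram matrix, and taking inner products with it shows that
\begin{equation}\label{eq:frenet}
\ft'=-k\ff',\qquad \ff''=m+(m,\fq)\ff+(m,\fp)\ft,\qquad m:=\fq-k\fp ,
\end{equation}
for some function $k$. The osculating circle is $\ft+k\ff$, with derivative $k'\ff$. Uniqueness for linear differential equations gives:

\begin{lemma}\label{lem:rigid}
The function $k(s)$ and the Gram matrix of $\fp,\fq$ determine $(C,\fp,\fq)$ up to the action of $\Ortho(3,2)$.
\end{lemma}

A basis $\fp,\fq,\fr$ of $W$ is \emph{adapted} to a conic if the conic is parametrised by
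\[
n(k)=\fr-k\fq+\tfrac12k^2\fp,\qquad n(\infty)=\fp .
\]
Every projective coordinate $k$ on the conic comes from an adapted basis, unique up to a common factor. The tangent at $\fp$ is $\langle\fp,\fq\rangle$. We normalise $h$ by $h(\fq)=1$, write a dot for $d/dk$, and define the \emph{quartic} $P(k)=(n(k),n(k))$. Explicitly,
\begin{equation}\label{eq:P}
P(k)=\tfrac14(\fp,\fp)k^4-(\fp,\fq)k^3+\big((\fq,\fq)+(\fp,\fr)\big)k^2-2(\fq,\fr)k+(\fr,\fr).
\end{equation}
We count $\infty$ as a zero of multiplicity $4-\deg P$. The zeros are the intersections of the conic with the Lie quadric, so their multiplicities do not depend on the basis.

\begin{proposition}\label{prop:quartic}
\leavevmode
\begin{enumerate}
\item Let $C$ be an involute of a conic with adapted basis $\fp,\fq,\fr$. Then $N$ never reaches a multiple zero of $P$, and $N=\langle\fp\rangle$ only on a discrete set. Off this set $\ff$ is defined and immersed, $N=\langle n(k)\rangle$ with $k$ as in~\eqref{eq:frenet}, $\alpha\,du^2=ds^2$, and
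\begin{gather}
(\ff,\fr)=-k,\qquad(\ft,\fr)=\tfrac12k^2,\qquad(\ff',\fr)=-k', \label{eq:r}\\
k'^2=P(k),\qquad k''=\tfrac12\dot P(k). \label{eq:k}
\end{gather}
\item Conversely, suppose that the function $k$ of~\eqref{eq:frenet} is a non-constant solution of~\eqref{eq:k}, where
\[
P=\tfrac14(\fp,\fp)k^4-(\fp,\fq)k^3+P_2k^2+P_1k+P_0 .
\]
Then $C$ is an involute of a conic with an adapted basis $\fp,\fq,\fr$ and quartic $P$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Where $N\neq\langle\fp\rangle$, define $k$ by $N=\langle n(k)\rangle$. There $C^\perp\cap\langle\fp,\fq\rangle=0$. The tangent at $n(k)$ is the kernel of the covector with values $1,k,k^2/2$ on $\fp,\fq,\fr$. By Proposition~\ref{prop:conic}, $c$ is therefore proportional to $\ft+k\ff$. Hence $\ff$ immerses and $\ft'=-k\ff'$. Taking $u=s$, $b=\ff$ and evaluating~\eqref{eq:h} on $\dot n$ gives $\alpha=1$.

The relations~\eqref{eq:r} follow from $n\perp\ff,\ft$. Since $n\in C\oplus\langle\ff'\rangle$ and $(n,\ff')=-k'$, we get $P(k)=k'^2$. The second equation in~\eqref{eq:k} follows on the closure of $\{k'\neq0\}$. It extends to a maximal interval on which $k$ is constant from an endpoint in $I$.

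Every point of the conic is finite in some coordinate. By uniqueness for the second order equation, the set where $N$ is a multiple zero of $P$ is open and closed, and $N$ is locally constant on it. It is therefore empty. So $k'$ and $k''$ never vanish together, and $N$ takes each value on a discrete set.

(2) Define $\fr(s)$ by~\eqref{eq:r} together with $(\fp,\fr)=P_2-(\fq,\fq)$ and $(\fq,\fr)=-P_1/2$. Differentiating these relations shows that $\fr'\perp\fp,\fq,\ff,\ft$ and
\[
(\fr',\ff')=-k''-(m,n(k))=-k''+\tfrac12\dot P(k)=0 .
\]
So $\fr$ is constant. It is independent of $\fp,\fq$ because $(\ff,\fr)$ is not constant. Finally, $C^\perp\cap\langle\fp,\fq,\fr\rangle=\langle n(k)\rangle$, and the quartic is $P$ by part (1).
\end{proof}

We may choose any non-null point of the conic as $\fp$, scale it, and translate $k$ so that $\fq\perp\fp$. Then~\eqref{eq:k} takes the form~\eqref{eq:el} with $\lambda=(\fq,\fr)$. An involute is thus constrained elastic in a whole $1$-parameter family of space forms, and we look for a member with $\lambda=0$.

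\subsection{Elastic curves}

\begin{lemma}\label{lem:even}
An involute of a conic is elastic, provided that its quartic has no zero of multiplicity exactly $3$.
\end{lemma}

\begin{proof}
By~\eqref{eq:P} it suffices to find a real coordinate in which $P$ is even and of degree $4$.

If $P$ has a non-real zero, it is a product of two real binary quadratic forms, one of them definite. Diagonalising them simultaneously gives $P=(k^2+1)(Ak^2+B)$. After replacing $k$ by $1/k$ if necessary, $A\neq0$.

Suppose that all zeros are real. For the multiplicities $(4)$, $(2,2)$ and $(2,1,1)$ we place them at $0$, at $\pm1$, and at $0,\pm1$ respectively. Four distinct points in cyclic order can be placed at $1,\ell,-\ell,-1$ for some $\ell>1$, because the cross-ratio $(\ell-1)^2/(\ell+1)^2$ takes every value in $(0,1)$.
\end{proof}

To understand a multiple real zero we place it at $\infty$, so that $(\fp,\fp)=(\fp,\fq)=0$. After scaling the basis, $\kappa=-(\fq,\fq)$ lies in $\{1,0,-1\}$. Arbitrary affine changes of $k$ remain available, and do not affect $\kappa$ or $s$. Equation~\eqref{eq:frenet} now reads $\ff''+\kappa\ff=\fq-k\fp$.

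There are simple models for this situation. Consider the Euclidean plane $\R^2=\langle\fe_1,\fe_2\rangle$ with point sphere complex $\fe_0$ and space form vector $\fe_\infty$, and put
\[
\mathbf d_1=(\cos s,\sin s),\qquad\mathbf d_0=(1-\tfrac14s^2,\,s),\qquad\mathbf d_{-1}=(1,\sinh s).
\]
For a function $H$, let $E_\kappa[H]$ be the Legendre curve enveloped by the oriented lines $X\cdot\mathbf d_\kappa(s)=H(s)$. These lines are represented by
\begin{equation}\label{eq:model}
\ff=\mathbf d_\kappa+|\mathbf d_\kappa|\,\fe_0+H\fe_\infty .
\end{equation}
Take $\fp=-\fe_\infty$, and take $\fq=\fe_0$, $\frac12(\fe_0-\fe_1)$, $-\fe_1$ for $\kappa=1,0,-1$ respectively. Then $\ff$ satisfies~\eqref{eq:ft}, has unit speed, and
\begin{equation}\label{eq:kH}
k=H''+\kappa H .
\end{equation}

If the zero at $\infty$ is triple, then $P$ has degree $1$ and $k$ is a quadratic polynomial in $s$. Translating $s$, changing $k$ affinely and applying Lemma~\ref{lem:rigid}, we see that $C$ is Lie equivalent to an arc of one of
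\[
E_+=E_1[s^2],\qquad E_0[s^4/12],\qquad E_-=E_{-1}[s^2].
\]
The curves $E_\pm$ are those of~\eqref{eq:E}. By Proposition~\ref{prop:quartic}, all three are involutes of conics whose quartics have a triple zero. By~\eqref{eq:P} we have $(\fp,\fr)=\kappa$, so the Gram determinant of $\fp,\fq,\fr$ is $\kappa^3$.

This does not yet decide whether these curves are elastic, since a curve can be an involute for several spaces $W$. Put $c=\ft+k\ff$. By Lemma~\ref{lem:circ}, the map $w\mapsto(c,w)$ identifies $\R^{3,2}$ with a space of functions of $s$. This space contains the constants, and it can be read off from~\eqref{eq:model} because $c'=\pm2s\,\ff$.

For $E_0[s^4/12]$ we have $k=s^2$, and the space is $\langle1,s^2,s^3,s^4,s^6\rangle$. For a polynomial $g$ of degree at most $3$, let $w_g$ be the vector with $(c,w_g)=g(k)$. Then
\[
(\ff,w_g)=\dot g(k),\qquad(\ff',w_g)=2s\,\ddot g(k).
\]
Let $\tilde W=\{w_g:g(-1)=0\}$. The line $C^\perp\cap\tilde W$ is spanned by $w_g$ with $g(\theta)=(1+\theta)(\theta-k)^2$, and so it traces a conic with projective coordinate $k$. The corresponding quartic is
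\[
(w_g,w_g)=(\ff',w_g)^2=16k(1+k)^2 ,
\]
with multiplicities $(2,1,1)$. So this curve is elastic by Lemma~\ref{lem:even}.

For $E_\pm$ let $\omega^2=-\kappa$. The complexified space of functions has the basis
\[
y_0=1,\quad y_1=s^2,\quad y_2=s^4,\quad y_3=(1-\omega s)e^{\omega s},\quad y_4=(1+\omega s)e^{-\omega s}.
\]
On any interval, the powers of $e^{\omega s}$ are linearly independent over the polynomials. The quadratic relations among the $y_i$ are therefore spanned by
\[
R_1=y_0y_2-y_1^2,\qquad R_2=y_3y_4-y_0^2+\omega^2y_0y_1 .
\]
Each form $R_2+AR_1$ has rank at least $4$. Hence $R_1$ is, up to scale, the only relation of rank $3$.

Suppose that an arc of $E_\pm$ is an involute of a conic in some $\PP(\tilde W)$. By Proposition~\ref{prop:conic}, $(c,\cdot)|_{\tilde W}$ lies on the dual conic. This is a quadratic relation given by an element of $S^2\tilde W$ of rank $3$, and such an element determines $\tilde W$. So $\tilde W=W$, and the quartic has a triple zero. On the other hand, by Proposition~\ref{prop:quartic} an elastic arc is an involute with an even quartic of degree $4$, which has no zero of multiplicity exactly $3$. Thus no arc of $E_\pm$ is elastic. The sign of the Gram determinant of the unique space $W$ also distinguishes arcs of $E_+$ from arcs of $E_-$.

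This proves the following.

\begin{theorem}\label{thm:elastic}
Let $C$ be an involute of a conic, for instance the lift of a non-circular constrained elastic curve. Then exactly one of the following holds:
\begin{itemize}
\item $C$ is elastic;
\item $C$ is Lie equivalent to an arc of $E_+$;
\item $C$ is Lie equivalent to an arc of $E_-$.
\end{itemize}
\end{theorem}

\begin{example}
The plane curve with curvature $k=1-4/(1+s^2)$ is constrained elastic, with $P=\frac14(1-k)^3(k+3)$. Here $\fp,\fq,\fr$ have Gram determinant $1$. The curve is therefore Lie equivalent to $E_+$, which is a second involute of a circle.
\end{example}

\subsection{Closed curves}
For $a>0$, $a\neq1$, the curve $E_1[\cos as]$ is an epicycloid if $a<1$ and a hypocycloid if $a>1$. It is closed exactly when $a$ is rational.

\begin{proposition}\label{prop:closed}
For a closed non-circular Legendre curve $C$ the following are equivalent:
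\begin{enumerate}
\item $C$ is an involute of a conic and has a vertex;
\item $C$ is Lie equivalent to a closed elastic curve in $S^2$, $\R^2$ or $H^2$, or to a closed epicycloid or hypocycloid.
\end{enumerate}
\end{proposition}

\begin{proof}
The curves in (2) are involutes by Proposition~\ref{prop:quartic} and~\eqref{eq:kH}. They have vertices because $k$ is periodic.

Assume (1). At a vertex $N$ is a simple zero of $P$. So $P$ takes negative values, and $N$ omits part of the conic. The image of $N$ is thus a compact arc. By~\eqref{eq:k} its endpoints are simple zeros, and $P>0$ in its interior. There are three possibilities for the other two zeros.

If they are non-real, we arrange $P=(k^2+1)(Ak^2+B)$. Here $AB<0$, and we may assume $A<0$. If they are real and distinct, we place the four zeros at $\pm1,\pm\ell$ so that the arc is $[1,\ell]$. In both cases $P$ is even with negative leading coefficient. Then $\fp$ is timelike and is never reached by $N$, so $\ff$ is a closed elastic curve in a Riemannian space form.

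If the two zeros coincide, we place them at $\infty$ and arrange $P=a^2(k_0^2-k^2)$, so that $k=k_0\cos as$. By Lemma~\ref{lem:rigid}, $C$ is equivalent to some $E_\kappa[H]$ for which~\eqref{eq:model} is periodic. This forces $\kappa=1$, and $H$ must have a period in $2\pi\mathbb{Z}$. By~\eqref{eq:kH}, $a$ is rational and different from $1$. Scaling $k$ so that $k_0=1-a^2$, we may take $H=\cos as$.
\end{proof}

\begin{remark}
The two families in (2) are disjoint. The quartic of a closed non-circular elastic curve with $\chi=1$ has distinct zeros, since a multiple zero could only be $0$ and would lie in the range of $k$. If the curve were Lie equivalent to a closed epicycloid or hypocycloid, then $\ff$ and $\ft$ would be rational in a suitable parameter. So would $\ff'$, which is the vector product of $\fp,\fq,\ff,\ft$ up to sign. By~\eqref{eq:r}, we would obtain a rational parametrisation of the genus one curve $k'^2=P(k)$.
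\end{remark}

\section{Lie applicable surfaces with one spherical family}\label{sec:local}

Let $f=FC$ be as in~\eqref{eq:evo}, with $C$ non-circular. Let $W$ be the span of $\nu(J)$ and $V$ its orthogonal complement in $\R^{3,2}$. When $f$ is a Legendre map, its curvature spheres are $F\langle c\rangle$ and $F(C\cap\nu^\perp)$, so its umbilics are the zeros of $(c,\nu)$.

\begin{lemma}\label{lem:second}
The vectors $l(v)$ span $\langle l_0\rangle\oplus W$, and $F$ fixes $V$ pointwise. If $f$ is a Legendre map, then all $v$-lines are spherical if and only if $\dim W\le2$.
\end{lemma}

\begin{proof}
For a constant $\fa\in\R^{4,2}$ write $F^{-1}\fa=g\,l_0+w$, where $g=(\fa,l)$. Then $g'=(\nu,w)$ and $w'=-g\nu$. So $g\equiv0$ exactly when $\fa\in V$, and then $F^{-1}\fa=\fa$. This proves the first statement.

If $\fa\perp f(u,\cdot)$, then $w$ and $w'$ lie in $C(u)^\perp$. Since $\nu$ does not, $g\equiv0$. Thus the $v$-line through $u$ is spherical if and only if $V\cap C(u)^\perp\neq0$. This is automatic when $\dim V\ge3$.

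Suppose that it holds for all $u$ with $\dim V\le2$, and enlarge $V$ to a plane if necessary. The restrictions of $(c,\cdot)$ and $(b,\cdot)$ to $V$ are everywhere dependent. By Lemma~\ref{lem:circ} there is an interval on which neither $\beta$ nor $(c,\cdot)|_V$ has a zero. There the kernel of $(c,\cdot)|_V$ is constant and orthogonal to $C$, which contradicts the same lemma.
\end{proof}

The next proposition extends~\cite[Proposition 6.2]{CPS} and follows the same gauging strategy. For later use, we do not assume that $f$ immerses.

\begin{proposition}\label{prop:eta}
Suppose that $\dim W\ge3$ and that $(c,\nu)\ne0$ on a dense subset of $I\times J$. Then $f$ has a gauge potential if and only if $\dim W=3$ and $C$ is an involute of a conic in $\PP(W)$. Up to gauge, the gauge potentials are
\begin{equation}\label{eq:eta}
\eta=\Ad_F\big(\xi\,du+l_0\wedge\phi(\nu)\,dv\big),\qquad \QQ^\eta=\alpha\,du^2-h(\nu)\,dv^2,
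\end{equation}
where $h=0$ is an equation of the conic and $(\xi,\phi)$ is given by Proposition~\ref{prop:conic}.
\end{proposition}

\begin{proof}
Any $\eta\in\Omega^1(f\wedge f^\perp)$ can be written as
\[
\eta=\Ad_F\big((\xi+l_0\wedge\sigma)\,du+(\zeta+l_0\wedge\psi)\,dv\big),
\]
where $\xi,\zeta$ take values in $C\wedge C^\perp$ and $\sigma,\psi$ take values in $C$. It is closed if and only if
\begin{equation}\label{eq:closed}
\xi_v+\nu\wedge\sigma=\zeta_u,\qquad\sigma_v-\xi\nu=\psi_u .
\end{equation}
Write $\zeta=\theta\wedge b'+g\,c\wedge b$ with $\theta$ in $C$. The first equation shows that $\sigma\wedge\nu+\theta\wedge b''$ lies in $C\wedge C^\perp$, and hence annihilates $C$. Applying it to $c$ gives $(c,\nu)\sigma=0$, so $\sigma=0$. Applying it to $b$ then gives $\theta=0$.

Choose a function $G$ with $G_v=g$ and subtract $d\Ad_F(G\,c\wedge b)$ from $\eta$. This achieves $\zeta=0$. Now~\eqref{eq:closed} says that $\xi$ depends only on $u$ and that $\psi_u+\xi\nu=0$. Choose a basis $\nu(v_i)$ of $W$ and put $\phi(\nu(v_i))=\psi(\cdot,v_i)$, so that~\eqref{eq:lcq} holds. For each $v$, the difference $\psi-\phi(\nu)$ is a constant section of $C$, and so it vanishes by Lemma~\ref{lem:circ}. Hence $\eta$ has the form~\eqref{eq:eta}.

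Conversely, for any solution of~\eqref{eq:lcq} this form is closed, and $[\eta\wedge\eta]=0$ because $\xi$ annihilates $C$. The formula for $\QQ^\eta$ follows from the derivatives of $F\sigma$ recorded after~\eqref{eq:evo}. Proposition~\ref{prop:conic} now gives both implications.
\end{proof}

Every involute does generate such a surface: it suffices to take a curve $\nu$ that spans $W$ and avoids the conic. The curvature spheres are spanned by $Fc$ and $F(y(\nu)c-x(\nu)b)$. The surface is therefore regular and umbilic-free wherever $\beta$, $x(\nu)$ and $(x\wedge y)(\nu,\nu')$ are non-zero, and this can be arranged near any point that is not a vertex.

Together with Lemma~\ref{lem:second} and Theorem~\ref{thm:elastic}, this gives our local result.

\begin{theorem}\label{thm:local}
Let $f=FC$ be a Legendre map whose umbilics have empty interior. Suppose that $C$ is not circular and that not all $v$-lines are spherical. Then $f$ is Lie applicable if and only if $\nu$ spans a $3$-dimensional space $W$ and $C$ is an involute of a conic in $\PP(W)$. In that case:
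\begin{enumerate}
\item the gauge orbit is unique up to a constant factor, and its quadratic differential is a multiple of $ds^2-h(\nu)\,dv^2$;
\item the spherical curvature lines are all Lie equivalent to one elastic curve, or else to one arc of $E_+$ or of $E_-$.
\end{enumerate}
No arc of $E_+$ or $E_-$ is elastic, and both exceptions occur, even among regular umbilic-free surfaces.
\end{theorem}

A Monge surface in $\R^3$ is obtained by parallel transport of a profile curve in the normal planes of a space curve. This is the case $l\perp\fp,\fq$ for a Euclidean geometry $\fp,\fq$ (see~\cite[Section 4.4]{CPS}). If the planes $l$ have no common point, finite or infinite, then they span $\langle\fp,\fq\rangle^\perp$ and Example~\ref{ex:inv} applies.

\begin{corollary}
Consider a Monge surface in $\R^3$ with non-circular profile and nowhere dense umbilics, whose planes have no common point, finite or infinite. It is Lie applicable if and only if the normals of its profile are tangent to a non-degenerate conic.
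\end{corollary}

\section{Closed surfaces with spherical curvature lines}\label{sec:closed}

Let $\Sigma$ be a closed connected oriented surface and $\fx:\Sigma\to S^3$ a real analytic immersion. We denote the point sphere complex by $\fp_0$, the tangent plane congruence by $\fy$, and the Legendre lift by $f=\langle\fx,\fy\rangle$. We study the following condition:
\begin{itemize}
\item[$(*)$] $f$ has a real analytic gauge potential $\eta$ on the universal cover $\tilde\Sigma$. On some open set, exactly one family of curvature lines is spherical, and this family does not consist of circles.
\end{itemize}
Nothing is assumed about umbilics or about the angles between the spheres and the surface.

Assume $(*)$. After shrinking the open set, it is umbilic-free and the spheres depend analytically on one parameter. They are not all tangent to the surface, since otherwise it would be their envelope and the lines would be circles. So $f$ has the form~\eqref{eq:evo} on a smaller open piece, with analytic data and $C$ non-circular. By analyticity, not all $v$-lines of this piece are spherical, and $\QQ^\eta\not\equiv0$ on it. Theorem~\ref{thm:local} therefore applies to the piece.

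\subsection{The topological type}

\begin{proposition}\label{prop:torus}
The two principal direction fields extend to orthogonal analytic line fields on $\tilde\Sigma$, and $\Sigma$ is a torus.
\end{proposition}

\begin{proof}
We first work on the piece, in the gauge~\eqref{eq:eta}. For a basis $w_1,w_2,w_3$ of $W$ put $p_i=F(w_i+t\phi(w_i))$. The sections $l$ and $p_i$ are parallel for $d+t\eta$ in the $u$-direction. In the $v$-direction, the covariant derivative of $l$ is $F(\nu+t\phi(\nu))$, a combination of the $p_i$, and that of each $p_i$ is a multiple of $l$. Hence
\[
\Phi(t)=l\wedge p_1\wedge p_2\wedge p_3=\Phi_0+t\Phi_1+t^2\Phi_2
\]
is parallel. There is no cubic term because $f$ has rank $2$. Passing to the given gauge by $\exp(t\tau)$ fixes $l$ and changes the linear term of each $p_i$ by a section of $f$. So in that gauge too,
\begin{equation}\label{eq:Phi}
\Phi_1\in f\wedge\textstyle\bigwedge^3\R^{4,2},\qquad\Phi_2\in(\wedge^2f)\wedge f^\perp\wedge\R^{4,2}.
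\end{equation}
Moreover, $(\Phi,\Phi)=\det\big((w_i,w_j)+2t\,h(w_i,w_j)\big)$ has degree exactly $3$. Thus $(\Phi_1,\Phi_2)$ is a non-zero constant.

We have $d\Phi_0=0$, $d\Phi_1=-\eta\Phi_0$ and $d\Phi_2=-\eta\Phi_1$. Since $d\eta=[\eta\wedge\eta]=0$, these equations can be integrated successively on all of $\tilde\Sigma$. The $\Phi_i$ therefore extend analytically, and both~\eqref{eq:Phi} and $(\Phi_1,\Phi_2)\neq0$ persist.

Modulo $\wedge^4f^\perp$, the section $\Phi_2$ defines a tensor in
\[
\wedge^2f\otimes(f^\perp/f)\otimes(\R^{4,2}/f^\perp).
\]
This tensor has rank at most $1$ on the piece, and hence everywhere. It never vanishes, because $\wedge^4f^\perp$ is orthogonal to $\Phi_1$ by~\eqref{eq:Phi}. So it determines an analytic line subbundle of $f^\perp/f$, a bundle which $d\fx$ identifies with $T\tilde\Sigma$.

On the piece this line is spanned by $l$, and so it is tangent to the $v$-lines. By continuation, it and its orthogonal complement are principal everywhere. Non-umbilic points are dense, so the unordered pair of line fields descends to $\Sigma$. Hence $\Sigma$ has Euler characteristic zero.
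\end{proof}

\subsection{The generating curve}

\begin{lemma}\label{lem:loop}
Let $\fa$ be spacelike, and suppose that $f\perp\fa$ along an arc in $\Sigma$. Then the arc lies on a simple closed analytic curve along which $f\perp\fa$. This curve is a spherical curvature line.
\end{lemma}

\begin{proof}
The set $Z=\{f\perp\fa\}$ is compact. On $Z$ we have $\fa\in f^\perp\setminus f$, and so $(d\fx,\fa)\neq0$. Thus $Z$ lies in the analytic $1$-manifold $\{(\fx,\fa)=0,\ (d\fx,\fa)\neq0\}$. Let $\gamma$ be the component of this manifold that contains the arc. Then $(\fy,\fa)$ vanishes on $\gamma$ by analyticity. So $\gamma$ is a closed subset of $Z$, and hence a circle. Along $\gamma$ the derivatives of $\fx$ and $\fy$ are tangent vectors orthogonal to $\fa$, so they are parallel.
\end{proof}

Applying the lemma to $l_0$ extends the line $v=v_0$ to a closed curve $\gamma$. It also extends $C$ to the closed Legendre curve $f|_\gamma$ in $l_0^\perp$, which we parametrise periodically by $u\in\R$. The closed curves obtained in this way, from any piece, are the \emph{generating curves} of $\fx$.

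\begin{proposition}\label{prop:gen}
A generating curve is an involute of a conic and has a vertex.
\end{proposition}

\begin{proof}
The map $\hat f=FC$ is now defined and analytic on $\R\times J$. For small $\epsilon$, the normal exponential map $\Sigma\times(-\epsilon,\epsilon)\to S^3$ is an analytic local diffeomorphism. After shrinking $J$, the point sphere map of $\hat f$ lifts to a map $(\Psi,\delta)$ that equals $(\gamma,0)$ for $v=v_0$. On the original piece we have $\delta=0$ and $\hat f=f\circ\Psi$, so these identities hold everywhere.

Lifting $\Psi$ to $\tilde\Sigma$ and pulling back $\eta$ gives a gauge potential of $\hat f$. By analyticity, $\nu$ still spans $W$ and $(c,\nu)\neq0$ on a dense set. Proposition~\ref{prop:eta} shows that the whole of $C$ is an involute of a conic in $\PP(W)$.

Let $k_1$ be the principal curvature along $\gamma$. The osculating circle of $C$ is $\fy+k_1\fx$, with derivative $k_1'\fx$. So a critical point of $k_1$ is a vertex.
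\end{proof}

\subsection{Construction of tori}
Conversely, let $C$ be a closed involute of a conic in $\PP(W)$ that has a vertex. We shall perturb a torus of revolution.

\begin{lemma}\label{lem:control}
Let $\nu_0,\nu_1\in W$ be orthogonal unit vectors, with $\nu_0$ spacelike and $\nu_1$ timelike. Then there are analytic $2\pi$-periodic curves $\nu$ spanning $W$, arbitrarily close to the constant $\nu_0$ in the uniform norm, for which $F$ is $2\pi$-periodic.
\end{lemma}

\begin{proof}
We take $v_0=0$. Define $\varphi$ and $\vartheta$ by $\sinh\varphi=\epsilon\sin2v$ and $\vartheta=-\epsilon\sin^2v$, and consider the periodic map
\[
F^\epsilon=\exp(v\,l_0\wedge\nu_0)\exp(\varphi\,l_0\wedge\nu_1)\exp(\vartheta\,\nu_0\wedge\nu_1).
\]
Since $\vartheta'=-\sinh\varphi$, it solves~\eqref{eq:evo} with
\begin{align*}
\nu^\epsilon&=\exp(-\vartheta\,\nu_0\wedge\nu_1)(\cosh\varphi\;\nu_0+\varphi'\nu_1)\\
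&=\nu_0+\epsilon(2\cos2v+\sin^2v)\,\nu_1+O(\epsilon^2).
\end{align*}
Fix a small $\epsilon\ne0$. Then $\nu^\epsilon$ spans $\langle\nu_0,\nu_1\rangle$, so $l^\epsilon=F^\epsilon l_0$ spans a $3$-dimensional subspace of $U=\langle l_0\rangle\oplus W$.

Let $G$ be the connected Lie subgroup of $\Ortho(4,2)$ with Lie algebra $\wedge^2U$. It has dimension $6$. Let $\mathcal T_d$ be the space of $W$-valued trigonometric polynomials of degree at most $d$. Define $\mathcal E:\mathcal T_d\to G$ by $\mathcal E(\delta)=F(2\pi)$, where $F$ belongs to $\nu^\epsilon+\delta$. Then $\mathcal E(0)=\mathrm{id}$ and
\[
d\mathcal E_0(\delta)=\int_0^{2\pi}l^\epsilon\wedge F^\epsilon\delta\;dv .
\]
Suppose that a $2$-form on $U$ annihilates these integrals for all $d$ and all $\delta$. Then it annihilates $l^\epsilon(v)\wedge U$ for every $v$. Its kernel has dimension at least $3$, so it is zero. Hence $\mathcal E$ is a submersion at $0$ for large $d$, and near $0$ the set $\mathcal M=\mathcal E^{-1}(\mathrm{id})$ is a submanifold of codimension $6$.

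Complete $\nu_0,\nu_1$ to a basis of $W$. The third components of the elements of $T_0\mathcal M$ form a space of dimension at least $2d-5$. For $d\ge4$, one of them lies outside the span of the two components of $\nu^\epsilon$. Let $\delta_r$ be a curve in $\mathcal M$ through $0$ with the corresponding tangent vector. As $r\to0$, the three components of $\nu^\epsilon+\delta_r$, with the third divided by $r$, converge to linearly independent functions. So $\nu^\epsilon+\delta_r$ spans $W$ for small $r\neq0$.
\end{proof}

Suppose in addition that $\fp_0\in\R^{3,2}$ is a unit timelike vector with the following property:
\begin{equation}\label{eq:axis}
\fp_0\perp\nu_0,\text{ and }C\cap\fp_0^\perp\text{ is immersed and nowhere orthogonal to }\nu_0 .
\end{equation}
This says that the projection of $C$ to $S^2$ is immersed and misses the circle $\nu_0$. For $\nu\equiv\nu_0$, the map $F$ is the rotation of $S^3$ about that circle. It produces an immersed torus of revolution, which is embedded if the curve is simple.

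The curves $\nu$ of Lemma~\ref{lem:control} give tori that are $C^1$-close to this one. They are therefore immersed as well, and embedded if the curve is simple. They and their potentials~\eqref{eq:eta} are analytic, by \eqref{eq:frenet} and~\eqref{eq:k}. By Lemma~\ref{lem:second} and Proposition~\ref{prop:eta} they satisfy $(*)$.

\begin{proposition}\label{prop:exist}
Every closed involute of a conic that has a vertex is a generating curve of a torus satisfying $(*)$.
\end{proposition}

\begin{proof}
At a simple zero of $P$, the tangent $\langle n,\dot n\rangle$ has Gram determinant $-\dot P^2/4<0$. So there is a nearby timelike point of the conic whose tangent has signature $(1,1)$. Choose an adapted basis in which this point is a unit vector $\fp$ and $\fq\perp\fp$. Then $\fq$ is spacelike. Since $N$ never reaches $\fp$, Proposition~\ref{prop:quartic} shows that $\ff$ is a closed immersed curve in a hyperbolic plane. Now $\fp_0=\nu_1=\fp$ and $\nu_0=\fq/|\fq|$ satisfy the hypotheses of Lemma~\ref{lem:control} and~\eqref{eq:axis}.
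\end{proof}

\subsection{Embedded tori}
We use three classical facts. A simple closed immersed curve in $S^2$ has at least four vertices (see~\cite{O}, and apply stereographic projection). A smoothly embedded torus in $S^3$ bounds a solid torus. A knot with non-zero winding number in a knotted solid torus is non-trivial. For the last two see~\cite[Chapter 4]{R}.

\begin{proposition}\label{prop:simple}
A curve $C$ as in Proposition~\ref{prop:exist} generates an embedded torus satisfying $(*)$ if and only if it is Lie equivalent to the lift of a simple closed immersed curve in $S^2$.
\end{proposition}

\begin{proof}
Suppose that $\fx$ is an embedding. The component of $\fp_0$ orthogonal to $l_0$ is timelike. The projection of $C$ with respect to it is the simple closed curve $\fx|_\gamma$.

Conversely, let $C\cap\fp_0^\perp$ be simple and immersed for some unit timelike $\fp_0\in\R^{3,2}$. Consider the hyperbolic projection $\ff$ from the proof of Proposition~\ref{prop:exist}, and let $T$ be the least period of $k$. By~\eqref{eq:k} there are exactly two vertices per period. By the four vertex theorem, the least period of $C$ is $jT$ with $j\ge2$.

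By Lemma~\ref{lem:rigid} there is $M\in\Ortho(3,2)$ taking the frame at $s$ to the frame at $s+T$. It fixes $\fp$ and $\fq$, and by~\eqref{eq:r} it fixes $\fr$. It is an orientation preserving isometry of the hyperbolic plane of order $j$, and hence a non-trivial rotation. Its fixed space is therefore $W$, and $V=W^\perp$ is a spacelike plane.

It follows that the $W$-component of $\fp_0$ is timelike; let $\nu_1$ be its normalisation. The plane $W\cap\fp_0^\perp=W\cap\nu_1^\perp$ has signature $(1,1)$. A null vector $\fa\neq0$ in it represents a point of $S^2$. This point is not on the curve: if $\fa\in C(s)$, then $\fa=M\fa\in C(s+T)$, which would be a double point. So~\eqref{eq:axis} holds for every unit spacelike $\nu_0\in W\cap\fp_0^\perp$ whose direction is close enough to that of $\fa$. The construction of the previous subsection then gives an embedded torus.
\end{proof}

\begin{proposition}\label{prop:unknot}
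An embedded torus satisfying $(*)$ is unknotted.
\end{proposition}

\begin{proof}
We keep the notation from the proof of Proposition~\ref{prop:gen}. Let $u_0$ be a vertex of $C$, and choose an adapted basis with $N(u_0)\neq\langle\fp\rangle$. By~\eqref{eq:r}, the unit vector $\fa=\ff'(u_0)$ lies in $V\cap C(u_0)^\perp$. Since $F$ fixes $V$, we have $\hat f(u_0,\cdot)\perp\fa$.

Choose $v_1$ with $(c(u_0),\nu(v_1))\neq0$, so that $\Psi$ is a local diffeomorphism at $(u_0,v_1)$. Applying Lemma~\ref{lem:loop} to $l(v_1)$ and to $\fa$ gives two simple closed spherical curvature lines that cross orthogonally at $\Psi(u_0,v_1)$.

On a finite cover of $\Sigma$, the line fields of Proposition~\ref{prop:torus} define two transverse oriented foliations. By analyticity, lifts of the two curves through a common point are closed leaves, one from each foliation. All their intersections have the same sign. Hence the two curves are independent in $H_1(\Sigma;\mathbb{Q})$.

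At least one of them thus has non-zero winding number in a solid torus bounded by $\fx(\Sigma)$. This curve lies on a round sphere, so it is a trivial knot. The solid torus is therefore unknotted.
\end{proof}

Propositions~\ref{prop:closed}, \ref{prop:torus}, \ref{prop:gen}, \ref{prop:exist}, \ref{prop:simple} and~\ref{prop:unknot} combine to give our global result.

\begin{theorem}\label{thm:global}
Consider the real analytic immersions of closed connected oriented surfaces into $S^3$ that satisfy $(*)$.
\begin{enumerate}
\item All of them are tori, and the embedded ones are unknotted.
\item Up to Lie equivalence, their generating curves are exactly the closed non-circular elastic curves in $S^2$, $\R^2$ and $H^2$, together with the closed epicycloids and hypocycloids.
\item Such a curve generates an embedded torus of this class if and only if it is Lie equivalent to a simple closed immersed curve in $S^2$.
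\end{enumerate}
\end{theorem}

\begin{example}
For an integer $a\ge2$ and $R>a^2-1$, the curve $E_1[R+\cos as]$ is a convex parallel curve of the hypocycloid $E_1[\cos as]$. Each of these hypocycloids, starting with the astroid for $a=2$, therefore generates embedded Lie applicable tori with exactly one family of spherical curvature lines.
\end{example}

\section{Final remarks}

We end with the scope of the results and what they leave open.
\begin{enumerate}
\item Theorem~\ref{thm:local} holds for smooth surfaces but, like~\cite{CPS}, assumes that the spheres are transversal. Theorem~\ref{thm:global} allows tangential spheres but assumes analyticity. For a smooth immersed annulus as in Theorem~\ref{thm:local} with closed spherical curvature lines, the list of curves is the same, by Proposition~\ref{prop:closed}. We have not determined how smooth annuli can be joined along tangential spheres.
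\item In Theorem~\ref{thm:local}, as in~\cite{CPS}, the space form may be Lorentzian. For closed surfaces the two exceptional curves disappear, and Riemannian space forms suffice for all generating curves other than the epicycloids and hypocycloids.
\item The tori of Lemma~\ref{lem:control} lie close to tori of revolution. It would be interesting to describe the connected components of the space of all Lie applicable tori with a given generating curve.
\end{enumerate}

\end{document}
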